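\documentclass[fleqn]{amsart}
\usepackage{amssymb, amsmath, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{On $k$-moves and the Jones polynomial at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mroczkowski's theorem that a $k$-move on an arrow diagram, $k\ge 3$, multiplies the Jones polynomial at a primitive $k$-th root of unity by $(-1)^{k+1}$. Let $L_n$ be obtained from a link by adding $n$ arrows to one strand. Smoothing a single crossing gives a three-term recurrence in $n$. Solving it, we get $(1-t^2)V_{L_n}(t)=t^{n(n+1)/2}P(t^n)$, where $P$ does not depend on $n$. The theorem follows by setting $t^k=1$. The proof uses only linking numbers and the definition of the Kauffman bracket.
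\end{abstract}
\maketitle

\section{Introduction}
Moves that twist a link a fixed number of times go back to Fox \cite{Fo}. They often have a simple effect on link polynomials at suitable roots of unity (see \cite{P}, \cite{La}), and this gives a way of showing that two links are not related by such moves.

In \cite{M}, Mroczkowski introduced the $k$-move, which makes a strand of a link in $S^3$ run $k$ more times around the fibers of the Hopf fibration. The main theorem of that paper states that, for $k\ge 3$, this move multiplies the Jones polynomial at a primitive $k$-th root of unity by $(-1)^{k+1}$. It is applied there to obtain knots with arbitrarily large Hopf crossing number.

We give a simpler proof of this result (see Theorem~\ref{thm:main}). We consider at once all the links $L_n$, $n\in\Z$, in which the chosen strand makes $n$ additional turns, and show that
\begin{equation}\label{eq:main}
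(1-t^2)\,V_{L_n}(t)=t^{\frac{n(n+1)}{2}}P(t^n),
\end{equation}
where $P$ is a Laurent polynomial over $\Z[t^{\pm 1/4}]$, independent of $n$. The period $k$, the sign and the condition $k\ge 3$ can all be read off from this formula.

The proof in \cite{M}, the only earlier one known to us, has three main parts. The bracket of an arrow diagram is reduced to brackets of the torus knots $T(n,n+1)$ by a recursion over nested ovals. These are evaluated with Jones's formula for torus knots, obtained in \cite{J} from representations of Hecke algebras. The change of writhe is found by eliminating all arrows with Reidemeister moves and counting the crossings that appear. We need none of these three steps. We keep the Kauffman bracket, but smooth one crossing (Lemma~\ref{lem:rec}), check one identity by induction (Lemma~\ref{lem:phi}), and get the writhe from the bilinearity of linking numbers (Lemma~\ref{lem:writhe}).

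The ingredients have earlier sources, although we prove all three lemmas. The one-crossing relation is a form of \cite[Lemma~3.6]{DM} and is also used in \cite{M}. Solving such relations with Chebyshev polynomials is standard in skein theory (see \cite{FG}, \cite{Le}). Lemma~\ref{lem:phi} is the classical value of a colored unknot with framing $1$ (see \cite[Chapters~13 and~14]{Li}); we derive it from a symmetry of ovals observed in \cite{M1}. A writhe formula more general than Lemma~\ref{lem:writhe} is proved in \cite{M2} by eliminating arrows. Formulas of the shape (\ref{eq:main}) were computed for particular families of knots in \cite{M1} and \cite{M2}, and there is an analogue for full twists on parallel strands in \cite{CK}.

Section~\ref{sec:arrow} fixes coordinates for arrow diagrams. In section~\ref{sec:moves}, we define the links $L_n$ and find their writhes. In section~\ref{sec:jones}, we prove formula (\ref{eq:main}) and Theorem~\ref{thm:main}. Section~\ref{sec:appl} contains two further consequences of the formula.

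\section{Arrow diagrams and the Hopf fibration}\label{sec:arrow}
Let $S^3$ be the unit sphere of $\C^2$ and let $p(z_1,z_2)=z_1/z_2$ be the Hopf map onto $S^2=\C\cup\{\infty\}$. Its fibers are the orbits of scalar multiplication by $S^1$, which orients them. Any two fibers have linking number $1$. (The opposite convention replaces $t$ with $t^{-1}$, which does not affect Theorem~\ref{thm:main}.) The group $U(2)$ permutes the oriented fibers transitively. Being connected, it preserves the isotopy class of every framed link.

Let $F_\infty=p^{-1}(\infty)$. We identify the solid torus $T=S^3\setminus F_\infty$ with $\C\times S^1$ by
\[(z_1,z_2)\mapsto(z_1/z_2,\;z_2/|z_2|).\]
An oriented link $K\subset T$ winds $\lk(K,F_\infty)$ times around the factor $S^1$.

For $K$ in general position, its {\it arrow diagram} (see \cite{DM}, \cite{M1}) is the curve $p(K)\subset\C$ with the following decorations. Wherever the $S^1$ coordinate passes through $1$, there is an arrow in the direction of increasing argument. At a crossing, the upper branch is the one with the larger argument in $(0,2\pi)$.

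\section{The $k$-moves and the writhe}\label{sec:moves}
A {\it $k$-move} inserts or deletes $k$ consecutive, equally directed arrows on an arc of the diagram that is free of crossings.

Let $L\subset T$ be an oriented link in general position. Let $a:[0,1]\to L$ be a short subarc, oriented like $L$, whose projection contains no crossings or arrows. The fibers through $a$ form an annulus $H$, which meets $L$ only in $a$. For $n\in\Z$, let $L_n$ be the link obtained from $L$ by replacing $a(r)$ with $e^{2\pi i nr}a(r)$. The new arc lies in $H$ and makes $n$ additional turns around it. In the diagram, this adds $|n|$ arrows, directed along $L$ if $n>0$ and against $L$ if $n<0$. Thus a $k$-move that inserts arrows changes $L=L_0$ into $L_k$ or $L_{-k}$.

Let $F$ be the middle fiber of $H$. Pushing it off $H$ to either side gives two fibers. They bound a thin annulus which $L$ crosses once, so we can name them $F_-$ and $F_+$ in such a way that, for some $\ell\in\Z$,
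\[\lk(L,F_-)=\ell,\qquad \lk(L,F_+)=\ell+1.\]
For $L_n$, both numbers increase by $n$. The whole construction commutes with $U(2)$, so we assume from now on that {\it $\infty$ and $p(F_-)$ lie in the same region of $S^2\setminus p(L)$}. In particular, $\lk(L_n,F_\infty)=\ell+n$.

Thicken the components of $L$ to thin annuli that lie in $H$ along $a$ and miss $H$ elsewhere. Their union with $H$ is an orientable surface $\Sigma$. It contains all the links $L_n$, and we give them the framing induced by $\Sigma$. The {\it writhe} $w(K)$ of an oriented framed link $K$ is the linking number of $K$ with its push-off.

\begin{lemma}\label{lem:writhe}
For all $n\in\Z$, we have $w(L_n)=w(L_0)+n(n+1)+2\ell n$.
\end{lemma}
\begin{proof}
Let $\theta$ be the Seifert form of $\Sigma$. In $H_1(\Sigma)$ we have $L_n=L+nF$, so
\[w(L_n)=\theta(L_n,L_n)=w(L_0)+n\bigl(\theta(L,F)+\theta(F,L)\bigr)+n^2\theta(F,F).\]
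The coefficient of $n$ is $\lk(L,F_+)+\lk(L,F_-)=2\ell+1$, and that of $n^2$ is $\lk(F,F_+)=1$.
\end{proof}

We will need one example, the oval with $n$ arrows:
\[O_n=\{(u^{n+1},u^n)/\sqrt2 \;:\; u\in S^1\},\]
framed by the torus $|z_1|=|z_2|$. In $\C\times S^1$ it is the curve $(u,u^n)$. Up to isotopy in this torus, the $O_n$ are the links $L_n$ for $L=O_0$, with $\Sigma$ taken inside the torus. The knot $O_0$ bounds the disk $\{|z|\le1\}\times\{1\}$ and has writhe $0$. Its linking number is $0$ with the fibers over $|z|>1$ and $1$ with those over $|z|<1$. So $\infty$ lies in the required region, $\ell=0$ and $w(O_n)=n(n+1)$.

\section{Jones polynomial under $k$-moves}\label{sec:jones}
Let $R=\Z[A^{\pm1}]$, $\delta=-A^2-A^{-2}$ and $\sqrt t=A^{-2}$. We normalize the Kauffman bracket \cite{K} by $\langle\emptyset\rangle=1$, so that
\begin{equation}\label{eq:V}
\delta\,V_K(t)=(-A^3)^{-w(K)}\langle K\rangle.
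\end{equation}

A framed link $K\subset T=\C\times S^1$ has an ordinary diagram in the annulus $\R\times S^1$. Smooth its crossings by Kauffman's rule, then replace each contractible circle with $\delta$ and each essential circle with a variable $x$. This gives the annular bracket $[K]\in R[x]$. By the same argument as in the plane, it is an invariant of framed links in $T$ satisfying the Kauffman relations (see \cite{HP}). The essential circles are fibers, each with writhe $1$. Hence
\[\langle K\rangle=\phi([K]),\]
where $\phi:R[x]\to R$ is the $R$-linear map sending $x^d$ to the bracket of $d$ such fibers in $S^3$. Smoothing preserves the class in $H_1(T;\Z/2)$, so all exponents of $x$ in $[K]$ have the parity of $\lk(K,F_\infty)$.

Define the Chebyshev polynomials $S_j\in\Z[x]$, $j\in\Z$, by
\[S_0=0,\qquad S_1=1,\qquad xS_j=S_{j+1}+S_{j-1}.\]
They satisfy $S_{-j}=-S_j$.

\begin{lemma}\label{lem:rec}
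Let $y_n=A^{-n}[L_n]$. For all $n\in\Z$,
\[y_n=y_1S_n-y_0S_{n-1}=\sum_j c_jS_{n+j},\]
where the sum is over finitely many $j\equiv\ell+1 \pmod 2$, and the $c_j\in R$ do not depend on $n$.
\end{lemma}
\begin{proof}
We compute $[L_n\cup F_-]$ in two ways. The fiber $F_-$ can be moved through fibers towards $F_\infty$ without meeting $L_n$. Its annular diagram is then disjoint from that of $L_n$, so $[L_n\cup F_-]=x[L_n]$.

Now leave $F_-$ in place and look at $H$ from the side of $F_-$. We see $F_-$ passing once over $L_n$. Switching this crossing turns $F_-$ into $F_+$ and raises the linking number, so the crossing is negative. The oriented smoothing adds one turn around $H$ to the strand, and the other smoothing subtracts one. Both results are framed by $\Sigma$. Therefore
\[x[L_n]=A^{-1}[L_{n+1}]+A[L_{n-1}],\qquad\mbox{that is,}\qquad xy_n=y_{n+1}+y_{n-1}.\]
The sequence $y_1S_n-y_0S_{n-1}$ satisfies the same recurrence and agrees with $y_n$ for $n=0,1$. This proves the first equality.

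For the second, expand the products using $x^dS_n=\sum_{r=0}^d\binom{d}{r}S_{n+d-2r}$. The exponents $d$ have the parity of $\ell+1$ in $y_1$ and that of $\ell$ in $y_0$, which gives the condition on $j$.
\end{proof}

\begin{lemma}\label{lem:phi}
For all $j\in\Z$, we have $(A^4-1)\,\phi(S_j)=A^{(j+1)^2}-A^{(j-1)^2}$.
\end{lemma}
\begin{proof}
Denote the left side by $g_j$. Both sides are odd in $j$, and they agree for $j=0,\pm1$.

We have $[O_0]=\delta$. The knot $O_1$ is isotopic in $T$ to a fiber and has writhe $2$ instead of $1$, so $[O_1]=-A^3x$. By Lemma~\ref{lem:rec},
\[[O_n]=A^n(-A^2xS_n-\delta S_{n-1})=A^{n-2}S_{n-1}-A^{n+2}S_{n+1}.\]
The unitary map $(z_1,z_2)\mapsto(z_2,z_1)$ preserves the torus $|z_1|=|z_2|$ and carries $O_n$ onto $O_{-n-1}$. Hence $\langle O_n\rangle=\langle O_{-n-1}\rangle$, or
\[A^{n-2}g_{n-1}-A^{n+2}g_{n+1}=A^{1-n}g_n-A^{-n-3}g_{n+2}.\]
For $n=0,1,2,\ldots$, this determines $g_{n+2}$ from the three preceding terms. It remains to check that the claimed values satisfy this relation. Substituting them, we get on each side
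\begin{equation}\label{eq:oval}
A^{n^2+n}\left(A^2+A^{-2}-A^{4n+6}-A^{2-4n}\right).
\end{equation}
The lemma follows by induction.
\end{proof}

Let $\zeta_k$ be any primitive $k$-th root of unity. To evaluate Jones polynomials at $\zeta_k$, fix any $A\in\C$ with $A^{-4}=\zeta_k$ and take $\sqrt t=A^{-2}$. This includes the choice in \cite{M}, where $A$ is a primitive $4k$-th root of unity.

\begin{theorem}[{\cite[Theorem~1]{M}}]\label{thm:main}
Let $k\ge3$. If two oriented links $L$ and $L'$ have arrow diagrams that differ by a $k$-move, then
\[V_{L'}(\zeta_k)=(-1)^{k+1}V_L(\zeta_k).\]
\end{theorem}
\begin{proof}
The statement is symmetric in $L$ and $L'$, so we may take $L=L_0$ and $L'=L_{\pm k}$. We first prove (\ref{eq:main}), with $A$ an indeterminate. By Lemmas~\ref{lem:rec} and~\ref{lem:phi},
\[(A^4-1)\langle L_n\rangle=\sum_m (c_{m-1}-c_{m+1})\,A^{n+(n+m)^2},\]
a finite sum over $m\equiv\ell\pmod 2$. By Lemma~\ref{lem:writhe},
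\[(-A^3)^{-w(L_n)}=(-A^3)^{-w(L_0)}A^{-3n(n+1)-6\ell n}.\]
Multiply these two equations. By (\ref{eq:V}), the left side becomes $(A^4-1)\delta\,V_{L_n}(t)=-A^6(1-t^2)V_{L_n}(t)$. On the right side,
\[n+(n+m)^2-3n(n+1)-6\ell n=m^2-2n(n+1)-2n(3\ell-m).\]
Thus, for some $b_m\in R$ independent of $n$,
\[(1-t^2)\,V_{L_n}(t)=t^{\frac{n(n+1)}{2}}\sum_m b_m\,(t^n)^{\frac{3\ell-m}{2}}.\]
The exponents $(3\ell-m)/2$ are integers, so this is (\ref{eq:main}).

Now let $t=\zeta_k$. Then $P(t^{\pm k})=P(1)$, and $1-t^2\neq0$ because $k\ge3$. Comparing $n=\pm k$ with $n=0$ gives
\[V_{L'}(\zeta_k)=\zeta_k^{\frac{k(k\pm1)}{2}}\,V_L(\zeta_k).\]
For odd $k$, the exponent is a multiple of $k$, so the factor is $1$. For even $k$, the factor is $(\zeta_k^{k/2})^{k\pm1}=-1$.
\end{proof}

\section{Applications}\label{sec:appl}
Formula (\ref{eq:main}) treats all $k$-th roots of unity at once, so it gives directly the congruences of \cite[Corollaries~2 and~3]{M}.

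\begin{corollary}
Let $k\ge1$, and let $L$ and $L'$ differ by a $k$-move. In $\Z[t^{\pm1/2}]$, the difference
\[V_{L'}(t)-t^{\frac{k(k+1)}{2}}V_L(t)\]
is divisible by $t^k-1$ if $k$ is odd, and by $(t^k-1)/(t+1)$ if $k$ is even.
\end{corollary}
\begin{proof}
After multiplication by $\sqrt t$ if necessary, the difference is a Laurent polynomial in $t$. If $t^k=1$, then $t^{k(k+1)/2}=t^{k(k-1)/2}=\pm1$. So, by (\ref{eq:main}), the difference vanishes at all $k$-th roots of unity other than $\pm1$. It also vanishes at $1$, where the Jones polynomial depends only on the number of components \cite{J}.
\end{proof}

Finally, consider the ovals $O_n$, which for $n\ge1$ are the torus knots $T(n,n+1)$. The expression (\ref{eq:oval}) equals $(A^4-1)\langle O_n\rangle$, and $w(O_n)=n(n+1)$. So in this case (\ref{eq:main}) reads
\[(1-t^2)\,V_{O_n}(t)=t^{\frac{n(n+1)}{2}}\left(t^{-n}-t-t^2+t^{n+1}\right).\]
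This recovers the case of Jones's formula that the proof in \cite{M} takes as an input.

\end{document}
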